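\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dfa}{\textsc{dfa}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\nam}{\mathsf{name}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title[From Distinction to Observation]{From Distinction to Observation\\
One Exponential Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Imperfect information in an infinite game can be specified by a two-tape
automaton that accepts the pairs of indistinguishable histories, or by a Mealy
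automaton that emits observations. Berwanger and Doyen decide in exponential
time whether a specification of the first kind can be translated into one of
the second kind, and their translation has triply exponential size.

We prove that the decision problem is \NL-complete and give a translation of
singly exponential size. For a two-tape automaton with $n$ states over a
set~$\Gamma$ of moves, it has $\abs{\Gamma}^{n^{O(1)}}$ states and
$2^{n^{O(1)}}\abs{\Gamma}^{n^2+1}$ observation symbols. We also show that
$\abs{\Gamma}^{\Omega(n^2)}$ states and symbols can be necessary.
\end{abstract}

\maketitle

\section{Introduction}

A player who sees only part of a play has to act in the same way on histories
that look alike. To solve a game algorithmically, one needs a finite
description of which histories these are. The usual description is a Mealy
automaton that reads the moves and shows the player one observation per round.
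Often it is easier to say directly when two histories look alike, by means of
an automaton that reads them side by side. Since the classical synthesis
methods work with observations, it matters when, and at what cost, the second
description can be converted into the first.

Berwanger and Doyen~\cite{BD} proved that a conversion exists exactly when the
tree of information sets has bounded branching. They decide this condition in
exponential time, bound the branching degree by a double exponential, and
construct a Mealy automaton of triply exponential size. Their lower bound is
$2^{\Omega(n)}$, for two-tape automata with $n$ states. Fournier and
Lhote~\cite{FL} established decidability for arbitrary rational equivalence
relations, with essentially the same construction of the Mealy automaton. To
our knowledge, the bounds of~\cite{BD} have not been improved since.

In this paper, we remove the two exponentials that separate the upper bound
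from the lower bound. Whenever a two-tape automaton with $n$ states over a
set~$\Gamma$ of moves has an equivalent Mealy automaton, we construct one with
$\abs{\Gamma}^{n^{O(1)}}$ states and $2^{n^{O(1)}}\abs{\Gamma}^{n^2+1}$
observation symbols. We also raise the lower bound, for states and for symbols,
to $(\abs{\Gamma}-2)^{\lfloor (n-1)^2/4\rfloor}$. Thus, no translation of size
$2^{O(n)}$ exists, even over four moves, and the exponent of $\abs{\Gamma}$ in
our number of symbols is optimal up to a constant factor. Finally, we show that
the existence of a translation is an \NL-complete problem, so it can be decided
in polynomial time.

The earlier construction stores a matrix that describes the whole current
information set. Ours stores short names for a few histories in the set. A name
is obtained from a factorisation forest of polynomial height, by discarding the
details of all factors that have ceased to matter. The main step is to show,
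with an argument from linear algebra, that only polynomially many disjoint
factors can matter at any time.

\section{Basic Notions}

\subsection{Words and automata}

We fix a finite, linearly ordered set $\Gamma$ of at least two \emph{moves}.
Words over $\Gamma$ are also called \emph{histories}, and words of equal length
are ordered lexicographically. An \emph{interval} $I=[i,j]$ of a word $u$, with
$0\le i\le j\le\abs{u}$, consists of the positions $i+1,\dots,j$. We write
$u_I$ for the factor at these positions, and $u[I\gets y]$ for the result of
replacing it by a word~$y$ of the same length.

A \emph{two-tape} \dfa{} is a complete deterministic automaton
$\calR=(Q,\Gamma\times\Gamma,q_\varepsilon,\delta,F)$. For words $u,v$ of equal
length, $q\cdot(u,v)$ denotes the state reached from $q$ on reading the pair,
and $\st{u,v}:=q_\varepsilon\cdot(u,v)$. The automaton defines the relation
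$\sim$ given by $u\sim v$ if $\st{u,v}\in F$. Throughout, $n:=\abs{Q}\ge2$.

A \emph{Mealy automaton} is a complete deterministic finite automaton over
$\Gamma$ in which every transition outputs a symbol from a finite set of
\emph{observations}.

\subsection{Information partitions}

We use the model of~\cite{BD}. An \emph{indistinguishability relation} is an
equivalence $\sim$ on $\Gamma^*$ that relates only histories of equal length
and has \emph{perfect recall}: $ua\sim vb$ implies $u\sim v$, for all moves
$a,b$. Its classes are the \emph{information sets}. They form the
\emph{information tree}, in which $[ua]_\sim$ is a child of $[u]_\sim$. A Mealy
automaton \emph{represents} $\sim$ if two histories yield the same sequence of
observations precisely when they are indistinguishable. In that case, the
branching degree of the information tree is at most the number of observations.

Let $\calR$ define an indistinguishability relation $\sim$. Two histories are
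\emph{interchangeable}, written $u\approx v$, if $uw\sim vw$ for all words $w$.
This relation is central in~\cite{BD}, and it is called the syntactic
congruence in~\cite{FL}. It is an equivalence that refines $\sim$, and
$u\approx v$ implies $uw\approx vw$. We have $u\approx v$ if, and only if,
$\st{u,v}$ belongs to
\[
  E:=\{q\in Q\mid q\cdot(w,w)\in F\text{ for all }w\in\Gamma^*\}.
\]
The set $E$ is closed under reading a pair of equal words. Moreover, common
prefixes can be exchanged:
\begin{equation}\label{eq:exchange}
  \text{if }\st{u,u}=\st{v,v},\text{ then}\quad
  uy\approx uy'\iff vy\approx vy'.
\end{equation}
The \emph{width} of an information set is the number of $\approx$-classes it
contains. We recall the following fact from~\cite{BD}, with a short proof.

\begin{lemma}\label{lem:width}
If the information tree has bounded branching, then the information sets have
bounded width.
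\end{lemma}

\begin{proof}
From a state outside $E$, some pair $(w,w)$ with $\abs{w}<n$ leads outside~$F$.
By perfect recall, the $\approx$-class of $u$ is therefore determined by the
map $w\mapsto[uw]_\sim$ on $\Gamma^n$. If the branching degree is at most $b$,
then the maps of all histories $u$ in one information set take their values
among at most $b^n$ descendants of that set.
\end{proof}

\section{How Much Shorter a Distinction Can Be}

The lower bound in~\cite{BD} uses information that is disclosed with a delay.
To compare two histories under such a delay, it suffices to track their oldest
difference. If information is instead forgotten after a while, it suffices to
track the most recent difference. When the two mechanisms are combined, their
numbers of states add up, whereas their storage capacities multiply.

\begin{theorem}\label{thm:lower}
For all $n\ge4$ and $\abs{\Gamma}\ge4$, there is an indistinguishability
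relation, defined by a two-tape \dfa{} with $n$ states, that can be represented
by a Mealy automaton, but only with at least
$(\abs{\Gamma}-2)^{\lfloor(n-1)^2/4\rfloor}$ states and at least as many
observations.
\end{theorem}

\begin{proof}
Write $\Gamma=A\cup\{\triangleright,\#\}$ with $\abs{A}=\abs{\Gamma}-2$, and
let $k=\lfloor(n-1)/2\rfloor$ and $\ell=n-2-k$. Consider the Mealy automaton
that stores a \emph{window} in $A^k$ and a \emph{queue} of $\ell$ words
from~$A^k$, with fixed initial contents. A move in $A$ is appended to the
window, whose oldest letter is dropped; the player sees only a blank. The move
$\triangleright$ appends a copy of the window to the queue and removes the head
of the queue; the player sees $\triangleright$ and the removed word. The move
$\#$ changes nothing; the player sees $\#$, the window, and the queue.

The relation represented by this automaton is defined by a \dfa{} with the $n$
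states $e_0,\dots,e_k,f_0,\dots,f_\ell$. Here $e_0$ is initial, $f_0$ is a
rejecting sink, and all other states accept. State $e_i$ means that the two
queues agree and that the newest difference between the windows is at
position~$i$, counted from the oldest letter, with $i=0$ if there is none.
State $f_j$, for $j\ge1$, means that the first difference between the queues is
at position $j$, counted from the head. The transitions are as follows, and all
those not listed lead to $f_0$.
\begin{itemize}
\item On $(a,a')\in A\times A$, state $e_i$ goes to $e_k$ if $a\neq a'$, and to
  $e_{\max(i-1,0)}$ otherwise. Each $f_j$ stays.
\item On $(\triangleright,\triangleright)$, state $e_0$ stays. For $i,j\ge1$,
  state $e_i$ goes to $f_\ell$, and $f_j$ goes to $f_{j-1}$.
\item On $(\#,\#)$, state $e_0$ stays.
\end{itemize}
The histories $y_0\triangleright y_1\triangleright\dots\triangleright y_\ell$
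with $y_i\in A^k$ are all indistinguishable, since only the initial contents of
the queue have been shown. After a further move $\#$, they are pairwise
distinguishable. In any representing Mealy automaton they must thus produce
distinct observations on $\#$, and hence reach distinct states. There are
$\abs{A}^{k(\ell+1)}$ of them, and $k(\ell+1)=\lfloor(n-1)^2/4\rfloor$.
\end{proof}

\section{Which Differences Need to Be Remembered}\label{sec:structure}

From now on, we fix a two-tape \dfa{} $\calR$ that defines an
indistinguishability relation~$\sim$. We study the histories $u$ of an
information set by comparing them with a \emph{reference} history $x$ from the
same set.

\subsection{A forbidden pattern}

A \emph{site} is a pair $(\st{x,u},\st{u,u})$ with $x\sim u$. Let $P$ be the
set of sites; the initial site is $(q_\varepsilon,q_\varepsilon)$. For sites
$\pi=(p,r)$ and $\pi'=(p',r')$, we write
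\[
  \pi\step{w/y}\pi'\quad\text{if}\quad p\cdot(w,y)=p'\text{ and }r\cdot(y,y)=r',
\]
and we say that $y$ leads from $\pi$ to $\pi'$ \emph{over} $w$. Such steps can
be concatenated. By perfect recall, they can also be split at any position.

A \emph{fork} consists of sites $\pi=(p,r)$ and $\pi'$, a state $q\notin E$,
and five words $w,z,y,y',v$ of equal length such that
\begin{gather*}
  \pi\step{w/z}\pi\step{w/y}\pi'\step{w/v}\pi',\\
  r\cdot(z,y)=r\cdot(z,y'),\qquad r\cdot(y,y')=q=q\cdot(v,v).
\end{gather*}
Informally, $y$ and $y'$ look the same when compared with the loop $z$, yet
their difference is never forgotten along the loop $v$. The pattern resembles
the criterion of Weber and Seidl for unbounded ambiguity~\cite{WS}. Related
patterns detect infinite cliques in automatic relations~\cite{BHLLN,BGLZ}.

\begin{lemma}\label{lem:fork}
If $\calR$ has a fork, then the information tree has unbounded branching.
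\end{lemma}

\begin{proof}
Choose $x\sim u$ with $\pi=(\st{x,u},\st{u,u})$, and let $N$ be arbitrary. For
$0\le i\le N$, set $u_i=uz^iyv^{N-i}$ and $u_i'=uz^iy'v^{N-i}$. Then
$xw^{N+1}\sim u_i$ and $\st{u_i,u_i'}=q$, so $u_i\not\approx u_i'$. For $i<j$,
the history $u_j$ starts with $uz^iz$. Since $\st{uz^i,uz^i}=r$, it follows
that $\st{u_j,u_i}=\st{u_j,u_i'}$. Therefore $u_j\approx u_i$ would imply
$u_j\approx u_i'$, and hence $u_i\approx u_i'$. So $u_0,\dots,u_N$ lie in
distinct $\approx$-classes of one information set, and Lemma~\ref{lem:width}
applies.
\end{proof}

\emph{In all remaining lemmas, we assume that $\calR$ has no fork.}

\subsection{Repeatable intervals}

If some word leads from $\pi$ to $\pi'$ over $w$, we call the least such word
the \emph{probe} over $w$ for $(\pi,\pi')$. There are at most $n^4$ probes
over~$w$. We show that, on an interval where the reference can be pumped, a
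history matters only through its comparison with the probes.

Let $h(w)$ be the binary relation on $P\times Q$ that links $(\pi,q)$ to
$(\pi',q\cdot(y,y))$ whenever $\pi\step{w/y}\pi'$. Then $h$ is a morphism onto
a monoid $M:=h(\Gamma^*)$ of Boolean matrices of dimension
$d:=\abs{P\times Q}\le n^3$. Let $I$ be an interval of $x$, and let $x=x_1wx_2$
be the corresponding factorisation, with $w=x_I$. We say that $I$ is
\emph{repeatable} in~$x$ if there is a word $b$ such that
\[
  h(x_1wb)=h(x_1)\quad\text{and}\quad h(bwx_2)=h(x_2).
\]
Empty intervals are repeatable, and a repeatable interval remains so when $x$
is extended to the right.

\begin{lemma}\label{lem:repeat}
Let $x\sim u$, and let $I$ be repeatable in $x$. If
$q\cdot(z,u_I)=q\cdot(z,y')$ for all states $q$ and all probes $z$ over $x_I$,
then $u[I\gets y']\approx u$.
\end{lemma}

\begin{proof}
Take $x_1,w,x_2,b$ as above, and write $u=u_1yu_2$ accordingly. Let
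$\pi_1=(p_1,r_1)$ and $\pi_2$ be the sites reached by $(x,u)$ before and after
$I$, and set $q_2=r_1\cdot(y,y')$. Suppose that the conclusion fails. Then
$h(x_2)$ links $(\pi_2,q_2)$ to a pair whose state is outside $E$. We
construct a fork.

As $h(x_1)=h(x_1(wb)^d)$, some word leads from the initial site to $\pi_1$ over
$x_1(wb)^d$. By the pigeonhole principle, there is a site $\pi=(p,r)$ that has
a loop over $(wb)^s$, for some $s\ge1$, and satisfies
$\pi\step{(wb)^i/\alpha}\pi_1$ for some $i$ and $\alpha$.

Likewise, $h(x_2)=h(b(wb)^dwx_2)$. Hence, some word $\omega$ takes
$(\pi_2,q_2)$, over a word $b(wb)^j$, to a pair $(\pi',q)$ that has a loop over
$(wb)^{s'}$, with $s'\ge1$, and from which a state outside $E$ can be reached.
All states on this loop are thus outside~$E$. By moving $(\pi',q)$ along the
loop, we may assume that $k:=i+1+j$ is a multiple of $ss'$.

Let $W=(wb)^k$. Iterating the two loops gives words $z,v$ with
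$\pi\step{W/z}\pi$, $\pi'\step{W/v}\pi'$, and $q\cdot(v,v)=q$. We may assume
that the factor of $z$ over the $(i+1)$-st copy of $w$ is a probe, since it can
be replaced by the probe for the same pair of sites. Put $Y=\alpha y\omega$ and
$Y'=\alpha y'\omega$. Then $\pi\step{W/Y}\pi'$ and $r\cdot(Y,Y')=q$, and the
hypothesis gives $r\cdot(z,Y)=r\cdot(z,Y')$. So $W,z,Y,Y',v$ form a fork.
\end{proof}

\subsection{Live intervals}

Let $x\sim u$, let $\pi=(p,r)$ and $\pi'$ be the sites reached by $(x,u)$
before and after an interval $I$, and let $z$ be the probe over $x_I$ for
$(\pi,\pi')$. A \emph{twin} of $u$ on $I$ is a word $y'$ such that
\[
  \pi\step{x_I/y'}\pi'\quad\text{and}\quad r\cdot(z,y')=r\cdot(z,u_I).
\]
The interval is \emph{live} in $(x,u)$ if $u[I\gets y']\not\approx u$ for some
twin $y'$. The twins on $I$ do not change when $x$ and $u$ are extended. Hence,
an interval that is not live never becomes live again.

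Our aim is a polynomial bound on the number of disjoint live intervals. Pumping
yields an exponential bound, and the next lemma serves to turn it into a
polynomial one. It is an analogue, for degrees, of the known bounds on the
entries of finite matrix monoids~\cite{WS,AGLSW}.

\begin{lemma}\label{lem:degree}
Let $\calA$ be a set of $k\times k$ matrices over $\QQ[t]$ with entries of
degree at most one, and let $\iota$ be a row vector and $\tau$ a column vector
over $\QQ$. If the polynomials $\iota A_1\cdots A_m\tau$, for $m\ge0$ and
$A_i\in\calA$, have bounded degree, then they have degree at most $k$.
\end{lemma}

\begin{proof}
Suppose that the largest degree is $N\ge1$, attained by $A_1,\dots,A_m$, and
set $v_i=\iota A_1\cdots A_i$. Extend the degree to the field $\QQ(t)$ by
$\deg(f/g)=\deg f-\deg g$, and to vectors by taking the maximum over the
entries. Let $Z$ be the set of vectors $v\in\QQ(t)^k$ such that
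$\deg(vB\tau)<N$ for every product $B$ of matrices from $\calA$, including the
empty one. This set is closed under addition, under multiplication by scalars
of degree at most zero, and under right multiplication by matrices
from~$\calA$. It contains $\lambda v_i$ whenever $\deg\lambda<0$.

Let $c_i$ be the least integer $c\ge0$ such that $v_i+Z$ contains a vector of
degree at most~$c$. Then $c_0=0$ and $c_{i+1}\le c_i+1$. Moreover $c_m\ge N$,
because $\deg(v\tau)=N$ for all $v\in v_m+Z$. So, for each $j=1,\dots,N$, there
is an index $i_j$ with $c_{i_j}=j$.

We claim that $v_{i_1},\dots,v_{i_N}$ are linearly independent over $\QQ(t)$,
which gives $N\le k$. In a nontrivial relation
$\sum_\ell\lambda_\ell v_{i_\ell}=0$, let $j$ be the largest index for which
$\deg\lambda_j$ is maximal, and scale the relation so that $\lambda_j=-1$. Then
$v_{i_j}$ is the sum of the other terms. Those with $\ell>j$ belong to $Z$.
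Those with $\ell<j$ are congruent modulo $Z$ to vectors of degree at most
$j-1$. Hence $c_{i_j}\le j-1$, a contradiction.
\end{proof}

A \emph{switch} is a triple $(w,y,y')$ of words of equal length. It is
\emph{enabled} at a site $\pi=(p,r)$ if there is a word $z$, its
\emph{witness}, such that $y$, $y'$, and $z$ all lead from $\pi$ to the same
site over $w$, and $r\cdot(z,y)=r\cdot(z,y')$. It is \emph{uniform} if it is
enabled at every site $(p,r)$ with $p\cdot(w,y)\in F$. The \emph{trivial}
switches $(w,y,y)$ are uniform.

A \emph{chain} is a sequence of switches $g_i=(w_i,y_i,y_i')$, for
$i=1,\dots,m$, together with sites $\pi_0,\dots,\pi_m$, such that $\pi_0$ is
initial, $g_i$ is enabled at $\pi_{i-1}$, and $\pi_{i-1}\step{w_i/y_i}\pi_i$. A
\emph{selection} from consecutive switches is a word obtained by taking $y_i$
or $y_i'$ from each of them. For $S\subseteq\{1,\dots,m\}$, let $u^S$ be the
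selection from the whole chain that takes $y_i'$ exactly for $i\in S$. The
\emph{polynomial of the chain} is
\[
  f(t):=\sum_{S\,:\,u^S\approx u^\emptyset}t^{\abs{S}}(1-t)^{m-\abs{S}}.
\]
For $t\in[0,1]$, this is the probability that the $\approx$-class is preserved
when each switch is flipped independently with probability $t$.

\begin{lemma}\label{lem:chain}
The polynomial of a chain has degree at most $n^3$. If all switches of the
chain are uniform, then the degree is at most $n^2$.
\end{lemma}

\begin{proof}
First, we show that the degree is bounded. Call an index $j$ \emph{relevant} if
$u^S\not\approx u^{S\cup\{j\}}$ for some $S$. The event
$u^S\approx u^\emptyset$ depends only on the relevant indices, so their number
bounds the degree.

Let $K_i$ be the set of states $q$ such that $q\cdot(v,v)\notin E$ for some
selection $v$ from $g_{i+1},\dots,g_m$. This set is disjoint from $E$. If more
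than $n^22^n$ indices are relevant, then two of them, say $i<j$, satisfy
$(\pi_i,K_i)=(\pi_j,K_j)=:(\pi,K)$. Write $\pi=(p,r)$, and set
$w=w_{i+1}\cdots w_j$ and $\alpha=y_{i+1}\cdots y_{j-1}$. Since $j$ is
relevant, and all selections from $g_1,\dots,g_{j-1}$ lead to $\pi_{j-1}$, the
state $q_0:=r\cdot(\alpha y_j,\alpha y_j')$ belongs to~$K$.

Every selection $v$ from $g_{i+1},\dots,g_j$ satisfies $\pi\step{w/v}\pi$. As
$K_i=K_j$, every $q\in K$ has such a selection with $q\cdot(v,v)\in K$.
Starting from $q_0$, we can thus reach a cycle within~$K$. Take a sufficiently
large multiple $k$ of its length. We obtain a state $q\in K$, a concatenation
$\omega$ of $k-1$ selections, and a concatenation $v$ of $k$ selections, with
$q_0\cdot(\omega,\omega)=q=q\cdot(v,v)$. If $z$ is the witness of $g_j$, then
the words $w^k$, $\alpha z\omega$, $\alpha y_j\omega$, $\alpha y_j'\omega$, $v$
form a fork with $\pi'=\pi$. Hence, the degree is at most $n^22^n$ for every
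chain.

Next, we associate to each switch $g=(w,y,y')$ a matrix $A_g$ indexed by
$P\times Q$. If $g$ is enabled at $\pi$ and $\pi\step{w/y}\pi'$, then $A_g$
sends the basis vector $(\pi,q)$ to
\[
  (1-t)\,\bigl(\pi',\,q\cdot(y,y)\bigr)+t\,\bigl(\pi',\,q\cdot(y,y')\bigr).
\]
It sends the other basis vectors to zero. Let $\iota$ be the basis vector
$(\pi_0,q_\varepsilon)$, and let $\tau$ be the characteristic vector of
$P\times E$. Then $\iota A_{g_1}\cdots A_{g_m}\tau$ is the polynomial of
$g_1,\dots,g_m$ if these switches form a chain, and zero otherwise. By
Lemma~\ref{lem:degree}, its degree is at most $n^3$.

Whether a uniform switch is enabled at a site $(p,r)$ depends only on $p$. For
the set of uniform switches, we can therefore omit the component $r$ and use
matrices indexed by $F\times Q$. This gives the bound $n^2$.
\end{proof}

We pass from degree to the number of live intervals as Nisan and
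Szegedy~\cite{NS} do for the sensitivity of Boolean functions. The tool is
Markov's inequality: if a real polynomial $g$ of degree at most $k$ satisfies
$\abs{g}\le1$ on $[-1,1]$, then $\abs{g'}\le k^2$ on $[-1,1]$.

\begin{lemma}\label{lem:live}
If $x\sim u$, then at most $n^6$ pairwise disjoint intervals are live in
$(x,u)$.
\end{lemma}

\begin{proof}
Given $s$ such intervals $I$, take for each of them a switch $(x_I,u_I,y')$,
where $y'$ is a twin with $u[I\gets y']\not\approx u$. The probe is a witness
for this switch. Filling the remaining positions with trivial switches, we get
a chain with $u^\emptyset=u$ in which $u^{\{i\}}\not\approx u$ for exactly $s$
indices $i$. Its polynomial satisfies $f'(0)=-s$, and $0\le f\le1$ on $[0,1]$.
Markov's inequality for $g(\xi)=2f((\xi+1)/2)-1$, together with
Lemma~\ref{lem:chain}, gives $s\le n^6$.
\end{proof}

A sharper bound holds for single moves, and it will govern the number of
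observations. For moves $c$ and $a$, consider the two maps
$q\mapsto q\cdot(c,a)$ and $q\mapsto q\cdot(a,a)$, and let $a^*$ be the least
move that yields the same two maps as $a$. The \emph{kind} of $a$ over~$c$
consists of these two maps and the map $q\mapsto q\cdot(a^*,a)$. If $a$ and
$a'$ have the same kind over $c$, then $(c,a,a')$ is a uniform switch, with
witness $a^*$.

Let $x\sim u$, and let $I$ be an interval of length one. Partition the moves
$a$ that have the same kind over $x_I$ as $u_I$ according to the
$\approx$-class of $u[I\gets a]$. Number the parts $1,2,\dots$ in the order of
their least elements. The \emph{index} of $I$ in $(x,u)$ is the number of the
part that contains $u_I$.

\begin{lemma}\label{lem:index}
If $x\sim u$, then at most $n^2$ intervals of length one have an index greater
than~$n$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_s$ be these intervals, from left to right. We choose moves
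$a_k$ of the same kind as $u_{I_k}$ such that $u^S\not\approx u$ for every
nonempty $S\subseteq\{1,\dots,s\}$, where $u^S$ results from $u$ by writing
$a_k$ at $I_k$ for all $k\in S$.

Suppose that $a_1,\dots,a_{k-1}$ are chosen. Call a move $a$ of the required
kind \emph{bad} for $S\subseteq\{1,\dots,k-1\}$ if $u^S[I_k\gets a]\approx u$.
This property depends on $S$ only through the state that $\calR$ reaches on the
prefixes of $u$ and $u^S$ before $I_k$, which leaves at most $n$ cases. If $a$
and $a'$ are bad for the same $S$, then
$u^S[I_k\gets a]\approx u^S[I_k\gets a']$, so they lie in the same part
by~\eqref{eq:exchange}. Thus, at most $n$ parts contain bad moves, and we pick
$a_k$ from another part.

We obtain a chain of uniform switches with polynomial $(1-t)^s$. By
Lemma~\ref{lem:chain}, it follows that $s\le n^2$.
\end{proof}

\section{Constructing Small Observation Automata}

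We first organise the reference history into a shallow forest. Then we prune
the forest, using the results of Section~\ref{sec:structure}, to obtain short
names for histories. These names will serve as observations.

\subsection{Factorising the reference history}

The following is a variant of Simon's factorisation forests~\cite{Simon} that
is built from left to right, as in the work of Colcombet~\cite{Colcombet}. Its
height is controlled by a theorem of Jecker. For other factorisations of
polynomial height, see~\cite{AGLSW,GMT}. For idempotents $e,f$ of a monoid,
write $e>f$ if $ef=fe=f\neq e$.

\begin{proposition}[{\cite[Theorem 2]{Jecker}}]\label{prop:jecker}
Every sequence $e_1>\dots>e_k$ of idempotent Boolean $d\times d$ matrices has
length $k\le D:=(d^2+d+2)/2$.
\end{proposition}

The procedure works like a binary counter. It reads a history $x$ and maintains
\emph{slots} $0,1,2,\dots$, all initially empty. A nonempty slot $j$ holds two
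adjacent intervals: a \emph{gap} $G$, possibly empty, followed by a
\emph{$j$-block} $B$. Each new position forms a $0$-block, which is sent to
slot $0$. When a $j$-block $C$ arrives at slot $j$, there are three cases.
\begin{enumerate}
\item If the slot is empty, it receives an empty gap and the block $C$.
\item If the slot holds $(G,B)$ and $G\cup B$ is repeatable in the history read
  so far, which ends with $C$, then the slot now holds $(G\cup B,C)$.
\item Otherwise, the slot is emptied. The interval $G\cup B\cup C$ becomes a
  $(j+1)$-block with \emph{children} $G,B,C$, and it is sent to slot $j+1$.
\end{enumerate}
Gaps and $0$-blocks have no children. The \emph{forest of $x$} is the ordered
forest whose roots are the final contents of the slots, from the highest slot
to the lowest. Its leaves partition the positions of $x$, and all its gaps are
repeatable in~$x$. Note that the $j$-blocks created during the procedure are
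consecutive intervals, and that each $(j+1)$-block is a union of at least two
of them.

\begin{lemma}\label{lem:height}
For $H:=D(d^2+2)=O(n^{12})$, no $H$-block is ever created.
\end{lemma}

\begin{proof}
We write $h(I)$ for $h(x_I)$. The \emph{depth} of an interval $I$ is the
largest $k$ for which there are idempotents $e_1>\dots>e_k$ in $M$ with
$h(I)\in Me_kM$. It is at least~$1$, because of the identity, and at most $D$,
by Proposition~\ref{prop:jecker}. So it suffices to prove the following: if all
$j$-blocks have depth at least $k$, then every $(j+d^2+2)$-block $X$ has depth
at least $k+1$. Suppose that $X$ has depth at most $k$.

The block $X$ is a union of at least $2^{d^2+1}\ge2\abs{M}$ many
$(j+1)$-blocks. Among their endpoints, there are three at which the prefix of
$X$ has the same image under $h$. Let $J$ be the interval from the first of
these points to the third, and let $f$ be the idempotent power of $h(J)$. Then
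$J$ consists of at least two $(j+1)$-blocks, and $h(X)\in MfM$.

Consider a $j$-block $B\subseteq J$, and idempotents $e_1>\dots>e_k=:e$ with
$h(B)\in MeM$. Then $f=\alpha e\beta$ for some $\alpha,\beta\in M$. The element
$f':=e\beta f\alpha e$ is idempotent, and it satisfies $ef'=f'e=f'$ and
$\alpha f'\beta=f$. If $f'\neq e$, then $X$ has depth at least $k+1$. Therefore
$f'=e$, and so $h(B)\in MfM\subseteq Mh(J)M$.

Now let $G,B,C$ be the children of the last $(j+1)$-block in $J$. Write
$h(J)=\lambda\mu\rho$, where $\mu=h(G\cup B)$, $\rho=h(C)$, and $\lambda$ is
the image of the part of $J$ before $G$. Both this part and $C$ contain a
$j$-block, so $\lambda,\rho\in M\lambda\mu\rho M$. From
$\lambda=\alpha\lambda\mu\rho\beta$ we get
$\lambda=\alpha^i\lambda(\mu\rho\beta)^i$ for all $i$. Choosing $i\ge1$ with
$(\mu\rho\beta)^i$ idempotent yields $\lambda=\lambda(\mu\rho\beta)^i$. Thus
$\lambda=\lambda\mu\rho\sigma$ for some $\sigma\in M$ and, symmetrically,
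$\rho=\sigma'\lambda\mu\rho$ for some $\sigma'\in M$. A word $b$ with
$h(b)=\rho\sigma$ now satisfies
\[
  \lambda\mu\,h(b)=\lambda\quad\text{and}\quad
  h(b)\,\mu\rho=\sigma'\lambda\mu\rho\sigma\mu\rho=\sigma'\lambda\mu\rho=\rho.
\]
So $G\cup B$ was repeatable when $C$ arrived, and case~(3) did not apply. This
is a contradiction.
\end{proof}

\subsection{Naming histories}

The \emph{profile} of a pair $(w,y)$ of words of equal length consists of the
following data:
\begin{itemize}
\item[(a)] the matrix $h(w)$;
\item[(b)] the maps $q\mapsto q\cdot(w,y)$ and $q\mapsto q\cdot(y,y)$;
\item[(c)] the set of pairs of sites that have a probe over $w$, preordered by
  the lexicographical order of their probes;
\item[(d)] for each such pair, with probe $z$, the map $q\mapsto q\cdot(z,y)$,
  and the relation on $P\times Q\times Q$ that links $(\sigma,q_1,q_2)$ to
  $(\sigma',\,q_1\cdot(z,y'),\,q_2\cdot(y,y'))$ whenever
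  $\sigma\step{w/y'}\sigma'$.
\end{itemize}
The probes themselves are not stored. Hence a profile takes $n^{O(1)}$ bits,
regardless of $\Gamma$ and of the length of the words.

\begin{lemma}\label{lem:profile}
The profile of $(w_1w_2,y_1y_2)$ is computable in polynomial time from the
profiles of $(w_1,y_1)$ and $(w_2,y_2)$.
\end{lemma}

\begin{proof}
This is clear for (a) and (b). The probe over $w_1w_2$ for $(\pi,\pi'')$ is
$z_1z_2$, where $z_1$ is the probe over $w_1$ for $(\pi,\pi')$, $z_2$ is the
probe over $w_2$ for $(\pi',\pi'')$, and $\pi'$ minimises $z_1$ among the sites
for which both exist. This site is unique, as it is determined by $z_1$, and it
can be found from (c). Two such products are compared by their first factors
and then by their second factors. Finally, the map and the relation in (d) for
$z_1z_2$ are the compositions of those for $z_1$ and $z_2$.
\end{proof}

Let $x\sim u$. In the forest of $x$, delete the proper descendants of every
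block that is not live in $(x,u)$. Label each remaining node as a gap or as a
$j$-block, label each leaf $I$ with the profile of $(x_I,u_I)$, and label each
$0$-block $I$ in addition with the pair of moves $(x_I,u_I)$. Then forget the
positions of the intervals. We call the resulting labelled ordered forest the
\emph{record} $\rec(x,u)$. The \emph{name} $\nam(x,u)$ is obtained from the
record by replacing the pair of moves at each $0$-block $I$ with the kind of
$u_I$ over $x_I$ and the index of $I$.

\begin{lemma}\label{lem:count}
There are at most $\abs{\Gamma}^{n^{O(1)}}$ records and at most
$2^{n^{O(1)}}\abs{\Gamma}^{n^2}$ names.
\end{lemma}

\begin{proof}
The inner nodes of a record are live. Those whose children are all leaves are
pairwise disjoint, so there are at most $n^6$ of them, by Lemma~\ref{lem:live}.
By Lemma~\ref{lem:height}, a record thus has at most $n^6H$ inner nodes, and at
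most $3n^6H+2H$ nodes in total. Each node carries $n^{O(1)}$ bits and at most
two moves, which gives the first bound. In a name, all indices are at most
$\abs{\Gamma}$, and all but $n^2$ of them are at most~$n$, by
Lemma~\ref{lem:index}. This gives the second bound.
\end{proof}

\begin{lemma}\label{lem:name}
If $x\sim u$, $x\sim v$, and $\nam(x,u)=\nam(x,v)$, then $u\approx v$.
\end{lemma}

\begin{proof}
Both names arise by pruning the same ordered forest, and they have the same
shape. Their leaves are therefore the same intervals $I_1,\dots,I_m$, listed
from left to right, and the profiles on these intervals agree. In particular,
$(x,u)$ and $(x,v)$ reach the same sites before and after each leaf, and the
suffixes $y$ of $u$ and of $v$ after a leaf induce the same map
$q\mapsto q\cdot(y,y)$. We claim that $u[I\gets v_I]\approx u$ for every
leaf~$I$.
\begin{itemize}
\item If $I$ is a gap, this follows from Lemma~\ref{lem:repeat}.
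\item If $I$ is a $j$-block with $j\ge1$, then it is not live in $(x,u)$, and
  $v_I$ is a twin of $u$ on~$I$.
\item If $I$ is a $0$-block, then $u_I$ and $v_I$ have the same kind. The
  partition that defines the index depends only on $x_I$, this kind, the site
  before $I$, and the map induced by the suffix. So it is the same for $u$ and
  $v$, and $u_I$ and $v_I$ lie in the same part.
\end{itemize}
Let $u_k=v_{I_1}\cdots v_{I_k}u_{I_{k+1}}\cdots u_{I_m}$. The claim for $I_k$,
together with~\eqref{eq:exchange}, gives $u_{k-1}\approx u_k$. Hence
$u=u_0\approx u_m=v$.
\end{proof}

\begin{lemma}\label{lem:update}
Given $\rec(x,u)$, one can compute $\nam(x,u)$, and also $\rec(xc,ua)$ for any
moves $c,a$ with $xc\sim ua$, in time $\abs{\Gamma}^{n^{O(1)}}$.
\end{lemma}

\begin{proof}
Let $I$ be a union of consecutive leaves. Lemma~\ref{lem:profile} yields the
profiles on $I$, on the prefix before $I$, and on the suffix after $I$. From
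their parts (a), we decide whether $I$ is repeatable, by searching through the
at most $2^{d^2}$ elements of $M$. From parts (b), we get the sites $\pi=(p,r)$
and $\pi'$ before and after $I$, and the map
$\varphi\colon q\mapsto q\cdot(y,y)$ of the suffix $y$ of $u$. Let $z$ be the
probe over $x_I$ for $(\pi,\pi')$. Then $I$ is live if, and only if, the
relation in (d) for $z$ links $(\pi,r,r)$ to $(\pi',r\cdot(z,u_I),q)$ for some
$q$ with $\varphi(q)\notin E$. If $I$ is a $0$-block, then
$u[I\gets a_1]\approx u[I\gets a_2]$ is equivalent to
$\varphi(r\cdot(a_1,a_2))\in E$. So we can compute all indices, and thereby the
name.

To update the record, add a $0$-block for $(c,a)$ and run the counter
procedure, using the above test for repeatability. In case~(2), the trees of
$G$ and $B$ are replaced by one leaf with the combined profile. In case~(3),
three trees are joined under a new root. Afterwards, test each inner node for
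liveness in $(xc,ua)$, and turn the topmost ones that fail into leaves, again
combining profiles. A block that was not live in $(x,u)$ is not live in
$(xc,ua)$, so no previously deleted node is needed. The result is
$\rec(xc,ua)$.
\end{proof}

\subsection{The observation automaton}

It remains to supply the reference history, and to make all histories of an
information set agree on one name. As in~\cite{BD,FL}, we use least
representatives for this purpose.

\begin{lemma}\label{lem:mealy}
The relation $\sim$ is represented by a Mealy automaton with
$\abs{\Gamma}^{n^{O(1)}}$ states and $2^{n^{O(1)}}\abs{\Gamma}^{n^2+1}$
observations, which can be constructed in time $\abs{\Gamma}^{n^{O(1)}}$.
\end{lemma}

\begin{proof}
For a history $u$, let $Q_u=\{\st{u,v}\mid v\sim u\}$. For $q\in Q_u$, let
$m_u(q)$ be the least history $v$ with $\st{u,v}=q$. The state of the Mealy
automaton after reading $u$ consists of
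\begin{itemize}
\item the set $Q_u$, ordered according to the histories $m_u(q)$, and
\item the records $\rec(m_u(q),m_u(q'))$ for all $q,q'\in Q_u$.
\end{itemize}
Consider a move $a$. By perfect recall, $Q_{ua}$ consists of the accepting
states of the form $q'=q\cdot(a,b)$ with $q\in Q_u$ and $b\in\Gamma$. Moreover,
$m_{ua}(q')=m_u(q)\,b$ for the lexicographically least such pair $(q,b)$. These
pairs determine the order on $Q_{ua}$, and Lemma~\ref{lem:update} provides the
new records. Thus, the transitions are well defined.

Let $x$ be the least history in $[u]_\sim$, and let $vb$, with $b\in\Gamma$, be
the least history in $[ua]_\sim$. On reading $a$ after $u$, the automaton
outputs
\[
  \bigl(\nam(x,v),\,b\bigr).
\]
This value can be computed from the state and from $a$. Indeed, $x=m_u(q)$ for
the first element $q$ of $Q_u$, and $vb$ is obtained as above from the first
element of $Q_{ua}$. So $\rec(x,v)$ is among the stored records.

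We show, by induction on the length, that two histories $ua$ and $u'a'$ yield
the same observation sequence if, and only if, $ua\sim u'a'$. If
$u\not\sim u'$, then both conditions fail. Suppose that $u\sim u'$, so the
earlier observations agree, and both histories use the same reference~$x$. Let
$vb$ and $v'b'$ be the least histories in $[ua]_\sim$ and $[u'a']_\sim$. If
$ua\sim u'a'$, then $vb=v'b'$, and the last observations agree. Conversely, if
they agree, then $b=b'$, and $v\approx v'$ by Lemma~\ref{lem:name}. Hence
$ua\sim vb\sim v'b'\sim u'a'$.

A state contains at most $n^2$ records, so the size bounds follow from
Lemma~\ref{lem:count}. The automaton is constructed by exploring its reachable
states.
\end{proof}

We can now drop the assumption on forks and state the main result. The
equivalence of the first two conditions in~(i) is the characterisation
of~\cite{BD}.

\begin{theorem}\label{thm:main}
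Consider an indistinguishability relation over $\Gamma$ given by a two-tape
\dfa{} $\calR$ with $n$ states.
\begin{enumerate}
\item[(i)] The following are equivalent: the relation is represented by a Mealy
  automaton; its information tree has bounded branching; $\calR$ has no fork.
\item[(ii)] Deciding whether these conditions hold is \NL-complete.
\item[(iii)] If they hold, then a representing Mealy automaton with
  $\abs{\Gamma}^{n^{O(1)}}$ states and $2^{n^{O(1)}}\abs{\Gamma}^{n^2+1}$
  observations can be constructed in time $\abs{\Gamma}^{n^{O(1)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A representation bounds the branching degree, bounded branching excludes forks
by Lemma~\ref{lem:fork}, and in the absence of forks Lemma~\ref{lem:mealy}
applies. This proves (i) and~(iii).

To detect a fork, guess $\pi$, $\pi'$, and $q$. Checking that $\pi$ and $\pi'$
are sites and that $q\notin E$ amounts to reachability tests. Then guess the
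five words, one position at a time, while simulating the constantly many runs
of $\calR$ that occur in the definition. This takes logarithmic space. As \NL{}
is closed under complement~\cite{Immerman,Szelepcsenyi}, the problem is in~\NL.

For hardness, we reduce from non-reachability in directed graphs where each
vertex has two outgoing edges, labelled $a$ and $b$. Add a loop labelled $c$ to
every vertex. Let $T$ be the set of words over $\{a,b,c\}$ that lead from the
source to the target without visiting the target earlier. Relate two histories
if they are equal, or if they have the form $wy$ and $wy'$ with $w\in T$ and
$y,y'\in\{a,b\}^k$ for some $k$. As $T$ is prefix-free, this is an
indistinguishability relation. A two-tape \dfa{} for it can be computed in
logarithmic space: it follows the graph on equal moves until the target is
reached, and then continues as the four-state automaton in
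\cite[Figure~2]{BD}. If $T$ is empty, then the relation is the identity, which
has bounded branching. If $w\in T$, then the information set $w\{a,b\}^k$ has
the $2^k$ children $\{wyc\}$, for every $k$.
\end{proof}

\section{Conclusion}

A regular indistinguishability relation either has no finite-state observation
function at all, or it has one of singly exponential size, and the two cases
can be told apart in nondeterministic logarithmic space. If the relation is
given by a nondeterministic two-tape automaton, then determinisation yields a
test in polynomial space and a translation of doubly exponential size.

Theorems~\ref{thm:lower} and~\ref{thm:main} also describe how much a player can
learn in one round when this amount is bounded. For $n\ge4$ states and at least
four moves, the largest finite branching degree lies between
$(\abs{\Gamma}-2)^{\lfloor(n-1)^2/4\rfloor}$ and
$2^{n^{O(1)}}\abs{\Gamma}^{n^2+1}$. It is therefore
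$\abs{\Gamma}^{\Theta(n^2)}$ once $\Gamma$ is sufficiently large in terms
of~$n$.

We have not determined the exact polynomial in the exponent for the number of
states, nor for the number of observations over a fixed set of moves. The lower
bound is quadratic, whereas our construction gives a polynomial of much higher
degree. It remains open whether $\abs{\Gamma}^{O(n^2)}$ states always suffice.

\begin{thebibliography}{99}

\bibitem{AGLSW}
R.~Ait El Manssour, R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Revisiting finiteness of matrix monoids. In \emph{Proc. ICALP}, 2026.
arXiv:2611.26143.

\bibitem{BHLLN}
P.~Barcel\'o, C.-D. Hong, X.-B. Le, A.~W. Lin, and R.~Niskanen.
Monadic decomposability of regular relations. In \emph{Proc. ICALP}, 2019.
arXiv:1903.00728.

\bibitem{BGLZ}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche.
Ramsey quantifiers over automatic structures: complexity and applications to
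verification. In \emph{Proc. LICS}, 2022. arXiv:2205.09015.

\bibitem{BD}
D.~Berwanger and L.~Doyen.
Observation and distinction. Representing information in infinite games.
In \emph{Proc. STACS}, 2020. Extended version: arXiv:1809.05978.

\bibitem{Colcombet}
T.~Colcombet. A combinatorial theorem for trees. In \emph{Proc. ICALP}, 2007.

\bibitem{FL}
P.~Fournier and N.~Lhote.
Equivalence kernels of sequential functions and sequential observation
synthesis. arXiv:1910.06019, 2019.

\bibitem{GMT}
H.~Gimbert, C.~Mascle, and P.~Totzke. Optimal sequential flows. Preprint, 2025.

\bibitem{Immerman}
N.~Immerman. Nondeterministic space is closed under complementation.
\emph{SIAM J. Comput.}, 17(5):935--938, 1988.

\bibitem{Jecker}
I.~Jecker. A Ramsey theorem for finite monoids. In \emph{Proc. STACS}, 2021.
arXiv:2101.05895.

\bibitem{NS}
N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real
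polynomials. \emph{Comput. Complexity}, 4:301--313, 1994.

\bibitem{Simon}
I.~Simon. Factorization forests of finite height.
\emph{Theoret. Comput. Sci.}, 72(1):65--94, 1990.

\bibitem{Szelepcsenyi}
R.~Szelepcs\'enyi. The method of forced enumeration for nondeterministic
automata. \emph{Acta Inform.}, 26(3):279--284, 1988.

\bibitem{WS}
A.~Weber and H.~Seidl. On the degree of ambiguity of finite automata.
\emph{Theoret. Comput. Sci.}, 88(2):325--349, 1991.

\end{thebibliography}

\end{document}
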